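# Isochronous cases of the many-rotator problem in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The many-rotator problem studied by Calogero, Françoise and Sommacal has an open set of periodic motions for all values of its coupling constants. We investigate when periodicity extends to the whole phase space. We exhibit isochronous cases with several species of particles, including one family for each simply laced Dynkin or extended Dynkin diagram, with any number of particles in each species. When escape to infinity is excluded by the condition of those authors, we prove that these cases and two sequences of two-body problems exhaust the models whose solutions are finitely branched in complex time. For every number of particles, and with no restriction on the symmetric couplings, we determine the models in which all motions have the basic period. We also prove that the three examples with rational couplings simulated by those authors have nonperiodic motions.

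## 1 Introduction

Calogero and Françoise [1] studied the $N$-body problem in the plane whose equations of motion, in complex notation, are

$$\ddot z_n=i\omega\dot z_n+2\sum_{m\ne n}a_{nm}\frac{\dot z_n\dot z_m}{z_n-z_m},\qquad n=1,\dots,N. \tag{1.1}$$

Here $\omega>0$, and we always assume that the complex coupling constants are symmetric, $a_{nm}=a_{mn}$. The substitution

$$z_n(t)=\zeta_n(\tau),\qquad \tau=(e^{i\omega t}-1)/(i\omega), \tag{1.2}$$

together with the notation $v_n=\zeta_n'$ and $b_{nm}=-2a_{nm}$, turns (1.1) into

$$v_n'=v_n\sum_{m\ne n}b_{nm}\frac{v_m}{\zeta_m-\zeta_n}. \tag{1.3}$$

During a time $T=2\pi/\omega$ the point $\tau$ goes once around a circle $\tilde C$. The periodicity of the motions is therefore governed by the branching of $\underline\zeta(\tau)$.

Two particles *interact* if $b_{nm}\neq0$, and only collisions of interacting particles count as singular. The connected components of the interaction graph evolve independently. For a set $S$ of particles we put

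$$q(S)=|S|-\sum_{n<m;\ n,m\in S}b_{nm}. \tag{1.4}$$

Let us review what is known. For all couplings, sufficiently small initial velocities yield motions of period $T$ [1, 2]. Calogero, Françoise and Sommacal [2] analysed the branch points by formal expansions, found numerically motions with higher periods and apparently nonperiodic ones, and suggested that further integrable cases exist. Their condition (5.8) for the escape to infinity of a group $S$ reads $\operatorname{Re}q(S)<0$ in our notation. Their detailed analysis concerns $\operatorname{Re}a_{nm}\ge0$, where it never holds.

All nonsingular motions are periodic in the "goldfish" case $a_{nm}=1$ [3], and the possible periods are described in [4]. Solvable cases with negative couplings, among them nearest-neighbour couplings equal to $-1/2$, were found in [5, 6, 7]. Guillot [8] exhibited a family of couplings with the Painlevé property and proved that there are no others for three and four bodies. The transition to irregular motion has since been analysed mainly in simpler models [9].

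Our first result joins the goldfish and these negative couplings in one family. Call the couplings *of species type* if the particles can be divided into species so that:

- $a_{nm}=1$ within each species;
- between two different species $i$ and $j$, $b_{nm}$ is a nonnegative integer $B_{ij}$ depending only on $i$ and $j$.

If $S$ contains $s_i$ particles of species $i$, then

$$q(S)=\sum_i s_i^2-\sum_{i<j}B_{ij}s_is_j. \tag{1.5}$$

This is the Tits form of the graph with $B_{ij}$ edges between $i$ and $j$. To each species we attach the polynomial

$$P_i(z,\tau)=\prod_{n\text{ of species }i}\,[z-\zeta_n(\tau)].$$

**Proposition 1.1.** *Let the couplings be of species type, with $q(S)\ge0$ for all $S$. Then, for every solution of (1.3), the coefficients of all the $P_i$ are entire functions of $\tau$. They are polynomials if $q(S)>0$ for all nonempty $S$. Almost every motion of (1.1) is nonsingular. Every nonsingular motion has period $pT$, where $p$ is the order of a permutation of the particles that preserves the species.*

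The form (1.5) is positive definite for the Dynkin diagrams $A,D,E$ and semidefinite for their extensions. For these graphs the number of particles in each species is therefore arbitrary. For instance, *two goldfish systems of any sizes, with mutual coupling $-1/2$ or $-1$, form an isochronous system.*

There is a converse. Call (1.3) *finitely branched* if there is an integer $r$ such that analytic continuation of any solution yields at most $r$ germs over any point $\tau$. All nonsingular motions then have period $r!\,T$.

**Proposition 1.2.** *Assume $\operatorname{Re}q(S)\ge0$ for all $S$. Then (1.3) is finitely branched if and only if each component is either of species type or a pair with $a_{12}=1/(2k+1)$ or $a_{12}=-1/(2k)$, where $k$ is a positive integer.*

In particular, the goldfish is the only finitely branched connected model with $N\ge3$ and $\operatorname{Re}a_{nm}\ge0$.

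For the basic period $T$ no hypothesis on $q$ is needed.

**Proposition 1.3.** *For every $N$ and all symmetric complex couplings, the following are equivalent.*

*(i) Every motion of (1.1) that is nonsingular for $0\le t\le T$ has period $T$.*

*(ii) Every solution of (1.3) is single-valued and meromorphic in the whole $\tau$-plane.*

*(iii) All the $b_{nm}$ are nonnegative integers, and each component of the graph with $b_{nm}$ edges between $n$ and $m$ either has at most one cycle or is a pair with $a_{12}=-3/2$ or $-2$. (A double edge counts as a cycle.)*

Our last result applies to the numerical examples of [2].

**Proposition 1.4.** *Suppose that the mutual couplings $a_1,a_2,a_3$ of some three particles are rational and pairwise distinct, that $a_1+a_2+a_3\neq-3/2$, and that*

$$a_1^2+a_2^2+a_3^2<2(a_1a_2+a_2a_3+a_3a_1). \tag{1.6}$$

*Then (1.1) has an exponentially unstable periodic motion. It also has motions that are nonsingular for all $t\ge0$ and not periodic.*

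**Remark 1.5.** Proposition 1.3 extends Guillot's classification from $N\le4$ to all $N$. We have described [8] from memory, and we claim no novelty for the implication (iii)$\Rightarrow$(ii), nor for $N\le4$. These parts are proved again below, so nothing here depends on [8].

**Remark 1.6.** Proposition 1.1 was suggested by the geometry of monopoles. For a Dynkin diagram, the Hamiltonian (2.1) of [2] has the form of the sum of the functions $\chi_{i,-}$ on the monopole space in [10], with $K_i=1$. The algebra of Section 2 is modelled on the Coulomb branch algebras of quiver gauge theories [11], and formula (2.3) is a version of the monopole formula [12]. We use no result of these papers, and we are not aware that they have been applied to (1.1).

Section 2 proves Proposition 1.1. Section 3 treats the similarity solutions and Section 4 the two-body problem. Section 5 proves Proposition 1.2, and Section 6 proves Propositions 1.3 and 1.4. Section 7 lists what remains open. Two technical lemmas are proved in the Appendices.

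## 2 Several species of particles

Let the couplings be of species type, and number the particles species by species. Write $\zeta_{nm}=\zeta_n-\zeta_m$. Let $D$ be the derivation of $\mathbb C(\zeta)[v]$ that expresses $d/d\tau$ by means of (1.3). Give every $\zeta_n$ and $v_n$ *total degree* one. Then $D$ preserves the total degree and raises the degree in $v$ by one.

The function

$$X_S=\prod_{n\in S}v_n\prod_{n<m;\ n,m\in S}\zeta_{nm}^{-b_{nm}}$$

has total degree $q(S)$. For the whole system it is a form of the conserved quantity $K$ of [2]. In its logarithmic derivative the terms due to pairs inside $S$ cancel, so

$$DX_S=X_S\sum_{k\notin S}v_k\sum_{n\in S}\frac{b_{nk}}{\zeta_{kn}}. \tag{2.1}$$

Let $Y_S$ be the sum of the $X_{S'}$ over all sets $S'$ that have as many particles of each species as $S$.

Order the monomials $v^\lambda$ first by degree and then lexicographically. The *leading term* of an element of $\mathbb C(\zeta)[v]$ is its term with the largest monomial. Call $S$ *initial* if it meets each species in an initial segment. In that case $X_S$ is the leading term of $Y_S$. The *levels* of an exponent $\lambda$ are the nonempty sets $S_k=\{n:\lambda_n\ge k\}$, $k\geq 1$.

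**Lemma 2.1.** *There is a $D$-stable algebra $\mathcal A\subset\mathbb C(\zeta)[v]$, graded by total degree, that contains the coefficients of the $P_i$ and all the $Y_S$, and has the following property. The leading term of every nonzero $F\in\mathcal A$ has the form*

$$g(\zeta)\prod_{k}X_{S_k}, \tag{2.2}$$

*where $g$ is a polynomial and the levels $S_k$ of the leading exponent are initial.*

The proof is in Appendix A. If $F$ lies in $\mathcal A_d$, the part of total degree $d$, then (2.2) gives

$$d=\deg g+\sum_k q(S_k). \tag{2.3}$$

*Proof of Proposition 1.1.* Let $f\in\mathcal A_d$ be a coefficient of some $P_i$.

Suppose first that $q(S)\ge1$ for all nonempty $S$. By (2.3) a leading exponent in $\mathcal A_d$ has at most $d$ levels, hence degree at most $Nd$. Since $D^kf$ is homogeneous of degree $k$ in $v$, it vanishes for $k>Nd$. So $f$ is a polynomial in $\tau$.

Now suppose only that $q\ge0$, and call $S$ *null* if $q(S)=0$. Let $\mathcal B$ be the algebra generated by the $Y_S$ with $S$ null.

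*Step 1: along any solution, the elements of $\mathcal B$ are polynomials in $\tau$.* Let $F\in\mathcal A_0$ have degree at most one in each $v_n$. By (2.3) its leading term is a constant times $X_S$, with $S$ null and initial. Subtracting that multiple of $Y_S$ and repeating, we see that $F$ is a linear combination of null $Y_S$.

By (2.1) this applies to $F=DY_S$ for null $S$. Thus $D$ preserves the linear span of the null $Y_S$. It is nilpotent there, because it raises the degree in $v$, which cannot exceed $N$.

*Step 2: $\mathcal A_d$ is a finitely generated $\mathcal B$-module.* By (2.3), a leading exponent in $\mathcal A_d$ has at most $d$ non-null levels. Define its *type* to be the list of these levels together with the set $\{Z_1,\dots,Z_h\}$ of its distinct null levels. There are finitely many types.

For a fixed type the leading terms are

$$g\,M\,X_{Z_1}^{r_1}\cdots X_{Z_h}^{r_h},\qquad r_j\ge1,$$

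with $M$ fixed and $\deg g\le d$. For each $r$, the polynomials $g$ that occur form, together with zero, a vector space $L_r$. Multiplication by $Y_{Z_j}$ shows that $L_r$ does not shrink when $r_j$ increases. So $\bigoplus_r L_r\,x^r$ is a graded submodule of a free $\mathbb C[x_1,\dots,x_h]$-module of finite rank. By Hilbert's basis theorem it has finitely many homogeneous generators.

Choose $F_1,\dots,F_K\in\mathcal A_d$ whose leading terms realize these generators, for all types. The leading term of any $F\in\mathcal A_d$ can then be cancelled by a $\mathcal B$-linear combination of the $F_k$. The monomials are well ordered, so the $F_k$ generate $\mathcal A_d$.

*Step 3: conclusion.* We have $DF_k=\sum_lC_{kl}F_l$ with $C_{kl}\in\mathcal B$. Along a solution this is a linear system with polynomial coefficients, by Step 1. Hence the $F_k$ are entire, and so is $f$.

It follows that $P_i$ and $\partial_\tau P_i$ return to their initial values at $t=T$. For a nonsingular motion the zeros of each $P_i$ are simple. So the data at $t=T$ are the initial data permuted within the species. Such a permutation is a symmetry of (1.1), and the same permutation therefore recurs in every period.

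Finally, singularities occur only at zeros of the discriminants of the $P_i$ and of the resultants of interacting species. These are entire functions that do not vanish at $\tau=0$. Multiplying the initial velocities by $\mu>0$ amounts to replacing $\tilde C$ by $\mu\tilde C$, and these circles meet only at the origin. So only countably many values of $\mu$ give a singular motion, and the singular initial data have measure zero. ∎

The simplest example with two species, not both single particles, is $a_{12}=1$, $a_{13}=a_{23}=-1/2$. Here $\zeta_3''=X_{\{1,3\}}+X_{\{2,3\}}$, and (2.1) confirms directly that $\zeta_3'''=0$:

$$\zeta_3'''=v_1v_2v_3\left[\frac{2}{\zeta_{12}}\Big(\frac1{\zeta_{13}}-\frac1{\zeta_{23}}\Big)+\frac{2}{\zeta_{13}\zeta_{23}}\right]=0.$$

## 3 Similarity solutions

Consider a connected system with $E=\sum_{n<m}b_{nm}$ different from $0$ and $N$. As in [2], we look for solutions $\zeta_n=c_n\tau^{-G}$, and we require all $c_n\ne0$. For interacting pairs put $\beta_{nm}=Gc_n/(c_n-c_m)$. Then (1.3) becomes

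$$\beta_{nm}+\beta_{mn}=G,\qquad \sum_m b_{nm}\beta_{mn}=G+1. \tag{3.1}$$

Summing over $n$ gives $G=N/(E-N)$. Conversely, nonzero numbers $\beta_{nm}$ that satisfy (3.1) come from such a solution if and only if the ratios

$$c_m/c_n=-\beta_{mn}/\beta_{nm} \tag{3.2}$$

have product one around every cycle.

The linearized equations have the solution $\delta\zeta_n=c_n\xi_n\tau^{\rho-G}$ if and only if

$$\rho(\rho-G)\xi_n=\sum_m b_{nm}\beta_{mn}\eta_{mn},\qquad \eta_{mn}=(\beta_{nm}-\rho)\xi_m-\beta_{nm}\xi_n. \tag{3.3}$$

Indeed, the relative variation of $v_n$ is $(1-\rho/G)\xi_n\tau^\rho$, and that of $v_m/\zeta_{mn}=-\beta_{mn}/\tau$ is $\eta_{mn}\tau^\rho/G$.

Write (3.3) as $Q(\rho)\xi=0$, with $Q=\rho^2+\rho Q_1+Q_0$. The $2N$ zeros of $\det Q$ are the Kovalevskaya exponents, which we simply call the *exponents*.

From (3.2) one finds $Q(G-\rho)_{mn}=c_nQ(\rho)_{nm}/c_m$. So the exponents are symmetric under $\rho\mapsto G-\rho$. The vector $\xi=(1,\dots,1)$ gives the exponents $0$ and $-1$, and symmetry gives $G$ and $G+1$.

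Let $\Sigma$ be the sum of $(\rho-G/2)^2$ over the other $2N-4$ exponents. Summing over all the exponents, we have

$$\sum\rho=NG,\qquad \sum\rho^2=\operatorname{tr}Q_1^2-2\operatorname{tr}Q_0=NG^2+2\sum_{n<m}b_{nm}(b_{nm}-2)\beta_{nm}\beta_{mn}.$$

Removing the four known exponents yields

$$\Sigma=\frac{(N-1)G^2-(G+2)^2}{2}+2\sum_{n<m}b_{nm}(b_{nm}-2)\beta_{nm}\beta_{mn}. \tag{3.4}$$

For $N=3$ everything is explicit. Put

$$(b_1,b_2,b_3)=(b_{23},b_{31},b_{12}),\qquad (\beta_{23},\beta_{31},\beta_{12})=G\,(\tfrac12+x_1,\tfrac12+x_2,\tfrac12+x_3),$$

$$(e_1,e_2,e_3)=(b_3-b_2,\,b_1-b_3,\,b_2-b_1),\qquad \Delta=\sum_i b_i^2-2\sum_{i<j}b_ib_j .$$

The general solution of (3.1) is $6b_ix_i=\psi+e_i$, with $\psi$ a parameter.

- If all $b_i\ne0$, the cycle condition is $x_1x_2+x_2x_3+x_3x_1=-1/4$. This reduces to $E(\psi^2-\Delta)=0$, that is, $\psi^2=\Delta$.
- If $b_3=0$, there is no cycle and $\psi=b_1-b_2$. Again $\psi^2=\Delta$.

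Some $\beta_{nm}$ vanishes only if some $x_i=\pm1/2$. Substitution in $\psi^2=\Delta$ shows that one of the $b_i$ is then twice the sum of the other two. In all other cases the similarity solution exists.

The two remaining exponents are $G/2\pm\sigma$, with $2\sigma^2=\Sigma$. Insert $1/G=E/3-1$ and $36\sum(b_ix_i)^2=3\Delta+\sum e_i^2$ in (3.4). The terms quadratic in the $b_i$ cancel, leaving

$$\frac{\sigma^2}{G^2}=\frac14-\frac E6+\frac1{18}\sum_{i:\,b_i\ne0}\frac{(\psi+e_i)^2}{b_i}. \tag{3.5}$$

When $b_1b_2b_3\ne0$, the part of (3.5) that is odd in $\psi$ equals

$$-\psi\,\frac{e_1e_2e_3}{9\,b_1b_2b_3}. \tag{3.6}$$

## 4 The two-body problem

We begin with two observations valid for all $N$.

First, a particle at rest stays at rest and exerts no force. Given a solution of a subsystem along finitely many paths, we may place the other particles at rest away from it. So finite branching, and property (i) of Proposition 1.3, pass to subsystems.

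Second, let a subsystem $S$ move, and give a further particle $n$ the position $x$ and a small velocity $\epsilon$. By (1.3), $\partial_\epsilon\zeta_n$ at $\epsilon=0$ is a nonzero multiple of a primitive of

$$\phi=\prod_{m\in S}[x-\zeta_m(\tau)]^{b_{nm}}\,d\tau. \tag{4.1}$$

**Lemma 4.1.** *Let (1.3) be finitely branched. Then all the $b_{nm}$ are rational. Moreover $\oint\phi=0$ for every closed path in the $\tau$-plane along which the $\zeta_m$, $m\in S$, and $\phi$ are regular and return to their initial germs.*

*Proof.* Continuation along a closed path is injective on germs. So every solution that can be continued $r!$ times along the path returns to itself. Differentiating with respect to $\epsilon$, we find that the primitive of $\phi$ returns after $r!$ turns. This gives the second assertion. The first follows by taking a single moving particle, $\zeta_m=\tau$, for which $\phi=(x-\tau)^{b_{nm}}d\tau$. ∎

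For $N=2$ put $b=b_{12}$ and $\zeta=\zeta_{12}$. As shown in [2], $V=v_1+v_2$ and $K=v_1v_2\zeta^{-b}$ are constant, and

$$(\zeta')^2=V^2-4K\zeta^{b}. \tag{4.2}$$

**Lemma 4.2.** *Let $b<2$ be rational and nonzero. The two-body problem is finitely branched if and only if $b=1/k$ with $k\ge1$, or $b=-2/(2k+1)$ with $k\ge0$, where $k$ is an integer.*

*Proof.* If $VK=0$, then $\zeta$ is linear or a rational power of a linear function. All other solutions are obtained by rescaling from the case $V=4K=1$. In that case $y=\zeta^b$ satisfies

$$d\tau=b^{-1}y^{1/b-1}(1-y)^{-1/2}\,dy. \tag{4.3}$$

If $b=1/k$, then $\tau$ is a polynomial in $\sqrt{1-y}$. If $b=-2/(2k+1)$, it is a polynomial in $\sqrt{1/y-1}$. This proves sufficiency.

Conversely, regard $d\tau$ as a differential on the compact Riemann surface of the algebraic functions $\zeta,\zeta'$. Since $b<2$, it has a pole of order at least two over $\zeta=\infty$.

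Suppose that it has a period $\Omega\ne0$, and fix $\tau_0$. For all large integers $j$, a local primitive near that pole takes the value $\tau_0-j\Omega$, at points that tend to the pole. All these points are reached over $\tau_0$ by analytic continuation. So the solution has infinitely many branches.

Hence finite branching forces $\tau$ to be algebraic in $y$. Averaging over its conjugates with the appropriate character, we obtain a primitive

$$F=R(y)\,y^{1/b-1}(1-y)^{-1/2}$$

with $R$ rational. Suppose that neither $1/b$ nor $1/2-1/b$ is a positive integer. Then the orders of $F$ at $0,1,\infty$ are exactly $1/b$, $1/2$, $1/2-1/b$, and $F$ has no other poles. So the sum of all its orders is at least $1$. This is impossible, since the sum must vanish. ∎

The last step is the classical criterion for a binomial integral to be algebraic. In particular, every noninteger value of $b$ allowed by Lemma 4.2 lies in $[-2/3,1/2]$.

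## 5 Branch points in the $N$-body case

*Proof of Proposition 1.2.* Sufficiency follows from Proposition 1.1 and Lemma 4.2.

Conversely, let the system be finitely branched. The $b_{nm}$ are rational by Lemma 4.1, and $b_{nm}\le2$ because $q(\{n,m\})\ge0$. By Lemma 4.2, each $b_{nm}$ is either one of $-2,0,1,2$ or a noninteger in $[-2/3,1/2]$. That lemma also settles the components with two particles. For larger components we prove two claims.

*Claim 1. If $b_{12}=-2$, then $b_{1n}=b_{2n}$ for every other $n$.*

The pair has the goldfish solution $\zeta_1=s$, $\zeta_2=1/s$, where $\tau=s+1/s$. Put $\mu=b_{1n}$ and $\nu=b_{2n}$. Up to a constant factor, (4.1) is

$$\phi=(1-s/x)^{\mu}\,\big(1-1/(xs)\big)^{\nu}\,(1-s^{-2})\,ds .$$

For large $x$ this is single-valued on $|s|=2$, and

$$\oint_{|s|=2}\phi=2\pi i(\mu-\nu)/x+O(x^{-2}).$$

Lemma 4.1 gives $\mu=\nu$.

*Claim 2. In a component with at least three particles, all the $b_{nm}$ are integers.*

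Otherwise we can label three particles so that $b=b_{12}$ is not an integer and $\nu=b_{23}\ne0$. We may assume $\nu\ne-2$. Indeed, if $\nu=-2$, then $b_{13}=b$ by Claim 1, and we exchange the labels 1 and 2.

The pair $2,3$ has the solution $\zeta_2=s$, $\zeta_3=-s$, with $d\tau=s^{-\nu/2}ds$. Place particle 1 at $x=1$. Then

$$\phi=(1-s)^{b}(1+s)^{b_{13}}s^{-\nu/2}\,ds .$$

Take a Pochhammer contour around $s=0$ and $s=1$ that stays close to the segment $[0,1]$. It has winding number zero about $0$ and $\pm1$. So $\tau$ and $\phi$ return to their initial germs along it. Up to a factor of modulus one, the integral of $\phi$ is

$$(1-e^{2\pi ib})(1-e^{-\pi i\nu})\int_0^1\phi\quad\text{if }\nu\ne2,\qquad\qquad 2\pi i\,(1-e^{2\pi ib})\quad\text{if }\nu=2 .$$

In the first case $\nu/2$ is not an integer, and $\int_0^1\phi$ converges and is positive. So the integral is nonzero in both cases, contradicting Lemma 4.1.

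By Claim 1, the relation "$n=m$ or $b_{nm}=-2$" is an equivalence relation, and the couplings between two classes depend only on the classes. By Claim 2, in a component with at least three particles, these $b_{nm}$ are nonnegative integers. So the component is of species type. ∎

## 6 Periodic and nonperiodic motions

The main step towards Proposition 1.3 is the following lemma, proved in Appendix B.

**Lemma 6.1.** *Let the $b_{nm}$ be nonnegative integers. Suppose that the graph is connected and has $N\ge3$ vertices, $N+1$ edges and no vertex of degree one. Then there is a similarity solution with a nonreal exponent.*

*Proof of Proposition 1.3.* Assume (iii). A component with at most one cycle has $q(S)\ge0$ for all $S$. Its solutions are entire, by Proposition 1.1 with one particle per species. For $b=3,4$ the solutions of (4.2) are elliptic functions or their degenerations. So (ii) holds, and (ii) clearly implies (i).

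Assume (i). The system (1.3) is invariant under affine changes of $\tau$. So every solution that can be continued around some circle returns to itself. The same then holds for the solutions of the linearized equations. In particular:

$(*)$ For every similarity solution of a subsystem, $G$ and all the exponents are integers.

The form (4.1) with $\zeta_m=\tau$ shows that each $b=b_{nm}$ is an integer. If $b\ne2$, the pair has the solution $\pm\tau^{2/(2-b)}$, so $2-b$ divides $2$. Hence every $b_{nm}$ belongs to $\{0,1,2,3,4\}$.

Suppose that (iii) fails. Then some connected subsystem with at least three particles has more edges than vertices. Take one with the fewest particles, and let $N$ and $E$ refer to it.

*The case $N=3$.* Here $E\ge4$. By Section 3, a similarity solution exists unless $(b_1,b_2,b_3)$ is a permutation of $(4,2,0)$ or $(4,1,1)$. Set these two aside. By $(*)$, $G=3/(E-3)$ is an integer, so $E=4$ or $6$. Formulas (3.5) and (3.6) give:

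| $(b_1,b_2,b_3)$ | $(2,1,1)$ | $(2,2,0)$ | $(3,1,0)$ | $(2,2,2)$ | $(3,3,0)$ | $(3,2,1)$ |
|---|---|---|---|---|---|---|
| $\sigma^2/G^2$ | $-31/36$ | $-7/36$ | $107/108$ | $-7/4$ | $-5/12$ | nonreal |

No entry is the square of a rational number, which contradicts $(*)$.

In the two remaining cases let $b_{12}=4$, so that $\zeta_1=-\zeta_2=1/\tau$ solves the equations of the pair. If $b_{13}=2$ and $b_{23}=0$, then $\phi=(x-1/\tau)^2d\tau$ has a nonzero residue. This contradicts (i).

If $b_{13}=b_{23}=1$, put $\zeta_n=w_n/\tau$, $v_n=u_n/\tau^2$ and $\theta=\log\tau$. This gives the autonomous system

$$\frac{dw_n}{d\theta}=w_n+u_n,\qquad \frac{du_n}{d\theta}=u_n\Big(2+\sum_m\frac{b_{nm}u_m}{w_m-w_n}\Big).$$

It has the equilibrium $w=-u=(1,-1,0)$. By (i), its flow for the time $2\pi i$ is the identity near this point. So its linear part is diagonalizable, and averaging over the circle action linearizes the system.

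The linearized equations for the third particle are $dw_3/d\theta=w_3+u_3$ and $du_3/d\theta=0$. Hence there is a null vector with $w_3\neq0$, and therefore there are nearby equilibria with all $w_n\ne0$. These are similarity solutions with all $c_n\ne0$. But here $\Delta=0$, which forces $\psi=0$, $x_1=1/2$ and $c_3=0$. This is a contradiction.

*The case $N\ge4$.* All $b_{nm}\le2$, since otherwise the pair and a neighbour would form a smaller example. By minimality, every proper subset therefore has $q\ge0$. Removing one vertex, we see that every vertex has degree at least $E-N+1$.

If $E=N+1$, Lemma 6.1 contradicts $(*)$.

If $E-N=k\ge2$, then summing the degrees gives $2(N+k)\ge N(k+1)$. This forces $N=4$ and $k=2$, with all degrees equal to three. The graph is then either the complete graph or a quadrilateral with two opposite sides doubled. In both cases $G=2$, and (3.1) is solved by $c_n=i^n$ and $c_n=(-1)^n$ respectively. Since $|c_n|=1$, all the products $\beta_{nm}\beta_{mn}=G^2/|c_n-c_m|^2$ are positive. Then (3.4) gives $\Sigma\le-2$, again contradicting $(*)$. ∎

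*Proof of Proposition 1.4.* Condition (1.6) says that $\Delta<0$. This implies $b_1b_2b_3\ne0$ and $E\ne0$, while $E\ne3$ by hypothesis. Since $\psi$ is imaginary and nonzero, the $x_i$ are nonreal and the similarity solution exists. The couplings are distinct, so $\sigma$ is nonreal by (3.6).

Take $\zeta_n=c_n(\tau-\tau_b)^{-G}$ with $\tau_b$ inside $\tilde C$, and put the other particles at rest far away. Since $G$ is rational, this motion has period $pT$ for some integer $p$. Two of its Floquet multipliers are $\exp[2\pi ip(G/2\pm\sigma)]$. One has modulus greater than one, which gives the instability. The other has modulus less than one.

By the stable manifold theorem for the period map, there are other motions that converge to this one as $t\to+\infty$. They are nonsingular for $t\ge0$ and not periodic. ∎

The three examples with rational couplings in Section 6 of [2] contain the triples $(1,\frac12,\frac32)$, $(1,2,3)$ and $(2,\frac52,\frac12)$. All three satisfy the hypotheses of Proposition 1.4. So these models do have nonperiodic motions, as the simulations of [2] suggested.

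The irregular behaviour is attributed in [2] to a mechanism without local exponential divergence. Proposition 1.4 shows that such divergence nevertheless occurs along some orbits of the same models. It says nothing about the particular orbits plotted there.

## 7 Outlook

Three questions are left open.

1. Proposition 1.2 does not cover couplings with $\operatorname{Re}q(S)<0$ for some $S$. For these we have classified only the models with period $T$.
2. A common period $pT$ with $p>1$ restricts the monodromy only along circles. We have not shown that it implies finite branching.
3. Proposition 1.4 does not show that the nonperiodic motions have positive measure, or that they are chaotic.

## Appendix A

In this Appendix we prove Lemma 2.1. Let $\mathcal O$ be the ring $\mathbb C[\zeta]$ with the differences $\zeta_{kl}$ of all interacting pairs inverted. For an interacting pair $n<m$, let $\mathcal O_{nm}$ be the subring in which $\zeta_{nm}$ is not inverted. We attach to the pair a $D$-stable ring $\mathcal R_{nm}$.

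*Different species.* Put $b=b_{nm}\ge1$, $w=v_nv_m\zeta_{nm}^{-b}$ and

$$\mathcal R_{nm}=\mathcal O_{nm}[v_1,\dots,v_N,w].$$

The terms of $Dv_n$ and $Dv_m$ that are singular at $\zeta_{nm}=0$ are $\mp b\,\zeta_{nm}^{b-1}w$. By (2.1), $Dw\in\mathcal R_{nm}$. So this ring is $D$-stable. It clearly contains every $X_S$.

*Same species.* Let a tilde denote the exchange of $n$ and $m$, and let $\mathcal O_{nm}^+$ be the part of $\mathcal O_{nm}$ invariant under it. Put

$$V=v_n+v_m,\qquad U=\zeta_{nm}(v_n-v_m),\qquad \mathcal R_{nm}=\mathcal O^+_{nm}[V,\,U,\,v_k\ (k\ne n,m)].$$

For $g\in\mathcal O_{nm}$ we have the identities

$$g\,v_n+\tilde g\,v_m=\frac{g+\tilde g}{2}\,V+\frac{g-\tilde g}{2\zeta_{nm}}\,U,\qquad 4\zeta_{nm}^2v_nv_m=\zeta_{nm}^2V^2-U^2. \tag{A.1}$$

Both right-hand sides lie in $\mathcal R_{nm}$.

The interaction between $n$ and $m$ contributes $0$ to $DV$. Together with the derivative of $\zeta_{nm}$, it contributes $(v_n-v_m)^2+4v_nv_m=V^2$ to $DU$. Since $b_{nk}=b_{mk}$, all remaining terms of $DV$, $DU$, $Dv_k$ and $Df$, for $f\in\mathcal O_{nm}^+$, lie in $\mathcal R_{nm}$ by the first identity (A.1). So this ring is $D$-stable.

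It also contains every $Y_S$. The terms of $Y_S$ that involve exactly one of $n,m$ pair up as in the first identity. Those that involve both are covered by the second.

Now let $\mathcal A$ consist of the elements of $\mathcal O[v]$ that are invariant under permutations within the species and lie in every $\mathcal R_{nm}$. This algebra is graded and $D$-stable. It contains the coefficients of the $P_i$ and all the $Y_S$.

Let $c(\zeta)v^\lambda$ be the leading term of $F\in\mathcal A$. We have

$$\prod_kX_{S_k}=v^\lambda\prod_{n<m}\zeta_{nm}^{-b_{nm}\min(\lambda_n,\lambda_m)}.$$

So (2.2) follows if, for every interacting pair, the order of $c$ along $\zeta_{nm}=0$ is at least $-b_{nm}\min(\lambda_n,\lambda_m)$.

For different species this is immediate, because $w^j$ can contribute to $v^\lambda$ only if $j\le\min(\lambda_n,\lambda_m)$.

For $n<m$ in the same species, collect the terms of $F$ that have the same exponents as $\lambda$ outside $\{n,m\}$ and degree $\lambda_n+\lambda_m$ in $v_n,v_m$. Their sum is a monomial in the other $v_k$ times a homogeneous polynomial $\Phi\in\mathcal O^+_{nm}[V,U]$.

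Since $\lambda$ is maximal, the exponent of $v_n$ in $\Phi$ never exceeds $\lambda_n$. By symmetry the same bound holds for the exponent of $v_m$. Hence $\lambda_m\le\lambda_n$, which shows that the levels are initial. It also follows that $(v_nv_m)^{\lambda_m}$ divides $\Phi$ in $\mathbb C(\zeta)[v]$.

By (A.1), $\Phi$ is then divisible by $(U^2-\zeta_{nm}^2V^2)^{\lambda_m}$. This polynomial is monic in $U$, so the quotient lies in $\mathcal O_{nm}[V,U]$. Therefore $\zeta_{nm}^{2\lambda_m}$ divides $c$ in $\mathcal O_{nm}$, as required. ∎

## Appendix B

In this Appendix we prove Lemma 6.1. Here $G=N$, and the graph has one of two shapes:

- a *theta*: two vertices joined by three paths of lengths $\ell_1\ge\ell_2\ge\ell_3\ge1$;
- a *dumbbell*: two loops of lengths $\ell_1\ge\ell_2\ge2$, joined by a bridge of length $\ell_3\ge0$.

In both cases $\ell_1+\ell_2+\ell_3=N+1$ and $2\le\ell_1\le N-1$. We suppose that all exponents of the solutions constructed below are real, so that $\Sigma\ge0$, and we derive a contradiction.

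Regard $\beta$ as a function on oriented edges, with $\beta_{\bar e}=N-\beta_e$ for the reversed edge $\bar e$. Condition (3.1) says that the values on the edges entering any vertex add up to $N+1$. At a vertex of degree two this means that $\beta$ decreases by one along the path.

To the successive edges of an oriented path or loop of length $\ell$ we may therefore assign

$$\beta=\tfrac N2+j+iy,\qquad j=\tfrac{\ell-1}2,\ \tfrac{\ell-3}2,\ \dots,\ -\tfrac{\ell-1}2, \tag{B.1}$$

with $y$ real. The real parts lie in $[1,N-1]$. The product of the ratios (3.2) along the path is $e^{2i\Theta_\ell(y)}$, where

$$\Theta_\ell(y)=\sum_j\arg\big(y+i(\tfrac N2+j)\big).$$

As $y$ increases over the real line, this function decreases from $\ell\pi$ to $0$. Moreover $\Theta_\ell(-y)=\ell\pi-\Theta_\ell(y)$.

Pairing $j$ with $-j$ and using the subadditivity of the arctangent, we get $\Theta_\ell(N/2)\ge\lfloor\ell/2\rfloor\arctan2$. Since $\arctan 2>\pi/3$,

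$$\ell\ge6\ \text{ and }\ \Theta_\ell(y)\le\pi\quad\Longrightarrow\quad y>N/2. \tag{B.2}$$

If the graph has $E_2$ double edges, formula (3.4) becomes

$$\Sigma=(E_2-1)N^2-\tfrac12(N+2)^2+2\sum_{\text{simple edges}}\big(\beta_e-\tfrac N2\big)^2. \tag{B.3}$$

A path (B.1) made of simple edges contributes $\ell(\ell^2-1)/6-2\ell y^2$ to the last term.

**Thetas.** Orient the three paths alike and use (B.1) with parameters $y_1,y_2,y_3$. At the two branch vertices, (3.1) reduces to $y_1+y_2+y_3=0$. The cycle conditions hold if

$$\Theta_{\ell_1}(y_1)=\pi-\theta,\qquad \Theta_{\ell_2}(-y_2)=\Theta_{\ell_3}(-y_3)=\theta,\qquad 0<\theta<\pi.$$

These equations define the $y_i$ as increasing continuous functions of $\theta$. Their sum tends to $-\infty$ as $\theta\to0$ and to $+\infty$ as $\theta\to\pi$. So a similarity solution exists.

Since $E_2\le1$, formula (B.3) gives

$$\Sigma\le-\tfrac12(N+2)^2+\tfrac16(\ell_1^2-1)(N+1)-2\ell_1y_1^2 .$$

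If $\ell_1\le5$, then $(\ell_1^2-1)/6\le(\ell_1+3)/2\le(N+2)/2$, so $\Sigma<0$. If $\ell_1\ge6$, then $2\ell_1y_1^2>\ell_1N^2/2$ by (B.2), and again $\Sigma<0$. This is a contradiction.

**Dumbbells.** On loop $k=1,2$ use (B.1), with $y_k$ determined by $\Theta_{\ell_k}(y_k)=\pi$. On the bridge, oriented from loop 1 to loop 2, take the values $N-\ell_1,\ N-\ell_1-1,\ \dots,\ \ell_2$. The two edges of loop $k$ that enter its junction carry the total $N+1-\ell_k$. So (3.1) holds, also when $\ell_3=0$, and so do the cycle conditions.

*First case: $\ell_1-\ell_2>N/2$.* Then $\ell_1>N/2+2$ and $\ell_2<N/2$. Since $\ell_1\le N-1$, we have $N\ge7$ and $\ell_1\ge6$, so $E_2\le1$. The contributions to the last term of (B.3) are as follows.

- By (B.2), loop 1 contributes less than $-\ell_1N^2/3<-N^3/6$.
- Loop 2 contributes at most $\ell_2^3/6<N^3/48$.
- The bridge values are distinct integers between $2$ and $N/2$. They contribute at most $2\int_0^{N/2}s^2ds=N^3/12$.

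Hence $\Sigma<0$, a contradiction.

*Second case: $\ell_1-\ell_2\le N/2$.* We show that no exponent lies in the interval $(0,N)$. We need the following inequality. Let $J$ be a finite progression of step one, with elements at least $1$ and midpoint $\kappa$, and let $y$ be real. Then

$$\prod_{j\in J}\Big|1-\frac{\rho}{j+iy}\Big|<1\qquad\text{for }0<\rho<2\kappa. \tag{B.4}$$

To prove it, note that $\prod_j|j+iy-\rho|$ is symmetric about $\rho=\kappa$. For $\rho\le\kappa$, it does not decrease when $\rho$ is replaced by $\rho-1$. So we may assume $0<\rho\le1$, and then every factor in (B.4) is less than one.

By the symmetry of the exponents it suffices to exclude $0<\rho\le N/2$. Let $\xi\ne0$ solve (3.3) for such a $\rho$. For an oriented edge $e$ from $n$ to $m$, put $h_e=\beta_{nm}\eta_{nm}$. These numbers do not all vanish, by (3.3). The identity

$$(\beta_{nm}-\rho)\eta_{nm}+\beta_{mn}\eta_{mn}=\rho(\rho-G)\xi_n$$

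turns (3.3) into the recursion

$$(1-\rho/\beta_e)\,h_e=\sum_{f\text{ entering }n,\ f\ne\bar e}h_f . \tag{B.5}$$

(This is a weighted form of Hashimoto's non-backtracking operator [13].)

Let $\Lambda_k$ be the product of the factors $1-\rho/\beta_e$ around loop $k$. In the opposite direction the product is the complex conjugate $\bar\Lambda_k$. By (B.4), $|\Lambda_k|<1$.

Let $I_k$ be the sum of the $h_f$ that enter junction $k$ from outside its loop. Let $h_k^\pm$ be the values on the last edges of that loop in its two directions. Then (B.5) gives

$$\Lambda_kh_k^+=h_k^++I_k,\qquad \bar\Lambda_kh_k^-=h_k^-+I_k .$$

Therefore

$$h_k^++h_k^-=r_kI_k,\qquad r_k=2\operatorname{Re}\frac1{\Lambda_k-1}<-1 .$$

Along the bridge, (B.5) gives $\Pi_1I_2=r_1I_1$ and $\Pi_2I_1=r_2I_2$, where

$$\Pi_1=\prod_{j=\ell_2}^{N-\ell_1}(1-\rho/j),\qquad \Pi_2=\prod_{j=\ell_1}^{N-\ell_2}(1-\rho/j).$$

Both products are empty if $\ell_3=0$. Otherwise their progressions have $2\kappa=N\mp(\ell_1-\ell_2)\ge N/2$. By (B.4) and continuity, $|\Pi_1\Pi_2|\le1<r_1r_2$. Hence $I_1=I_2=0$, and so $h_k^\pm=0$. Reading (B.5) backwards along each path, we find that all $h_e$ vanish. This is impossible, so no exponent lies in $(0,N)$.

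Each of the $2N-4$ exponents that enter $\Sigma$ thus satisfies $|\rho-N/2|\ge N/2$. This gives $\Sigma\ge(N-2)N^2/2$.

On the other hand, $\operatorname{Re}(\beta_e\beta_{\bar e})>0$ on every edge, and $b_{nm}(b_{nm}-2)\le0$. So (3.4) gives

$$\Sigma\le\frac{(N-1)N^2-(N+2)^2}{2}<\frac{(N-2)N^2}{2}.$$

This contradiction completes the proof. ∎
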